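\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\eps}{\epsilon}

\title{A sharp Dvoretzky--Kiefer--Wolfowitz inequality over all windows: an application to sequential Kolmogorov--Smirnov tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, among $T$ independent and identically distributed observations, the probability that some window of consecutive observations has a Kolmogorov--Smirnov statistic of at least $c$ is at most $18\,T e^{-2c^2}$. This holds for every distribution, every $T$ and every $c>0$, and the constant 18 cannot be lowered. We apply the inequality to the sequential test of Madrid Padilla, Athey, Reinhart and Scott. It makes their concentration theorem simultaneous over windows and removes the window size from their bound on the chance of a false alarm. We also find the exact asymptotic false-alarm rate of the test, for small and large batches of observations alike. With one observation per time step, the mean time to a false alarm is asymptotic to $e^{2c^2}/18$.

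\bigskip
\noindent Key words: sequential testing, Kolmogorov--Smirnov test, scan statistic, ladder epochs
\end{abstract}

\section{Introduction}

\subsection{Calibrating a windowed test}

A monitor that looks for a change in distribution does not know how far back to look. A large change is visible in a few recent observations, whereas a small one shows only after many have been pooled. For radiation monitoring, \citet{padilla} proposed to compute the Kolmogorov--Smirnov (KS) statistic on each backward window up to a length $L$, and to raise an alarm once any of them reaches a threshold $c$.

Their analysis treats the windows one at a time, and bounds the chance of a false alarm within $T$ steps by $2TLe^{-2c^2}$. The factor $L$ suggests that sensitivity to small changes must be bought with a higher threshold. We show that the price is bounded, and we determine it. There are three results.
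\begin{enumerate}
\item The Dvoretzky--Kiefer--Wolfowitz (DKW) inequality holds for all windows of a sample of size $T$ at once, with the factor 2 replaced by $18T$ (Theorem \ref{thm:main}). The constant is optimal.
\item The test therefore has a finite-sample false-alarm guarantee that does not involve $L$. With $L=\infty$, a single threshold detects changes of every size $d$, after about $c^2/d^2$ observations (Corollary \ref{cor:test}).
\item The time to a false alarm is asymptotically exponential, with an explicit rate, however the number of observations per step compares with the threshold (Theorem \ref{thm:limit}).
\end{enumerate}

\subsection{Outline}

Section 2 describes the model and earlier work. Section 3 states the results and illustrates the choice of threshold. Section 4 discusses what remains open. The proofs are in the appendix.

\section{Background on sequential KS tests}

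\subsection{The model and the stopping rule}

In time slot $t=1,2,\ldots$ we receive $N_t$ observations. Either the $N_t$ are independent Poisson variables with mean $\mu$, as in \citet{padilla}, or they all equal a fixed positive integer $\mu$. The observations are independent of each other and of the counts. Their distribution function is a known $F_0$ for $t\le\nu$ and an unknown $F_1$ for $t>\nu$. We write $P_\infty$ and $E_\infty$ when there is no change.

Let $n_{s:t}=N_s+\cdots+N_t$, and let $\hat F_{s:t}$ be the empirical distribution function of the observations in slots $s,\ldots,t$. Define
\[
D_{s:t}=\sqrt{n_{s:t}}\,\sup_{x\in\mathcal X}|\hat F_{s:t}(x)-F_0(x)|,
\qquad d=\sup_{x\in\mathcal X}|F_1(x)-F_0(x)|,
\]
with $D_{s:t}=0$ if $n_{s:t}=0$. Here $\mathcal X$ is $\mathbb R$ for raw data, and the finite set of bin edges for binned data. The stopping rule is
\[
\tau_L=\min\Bigl\{t:\ \max_{\max(1,t-L)\le s\le t}D_{s:t}\ge c\Bigr\}.
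\]
We allow $L=\infty$ and write $\tau=\tau_\infty$, so that $\tau\le\tau_L$.

Theorem 1 of \citet{padilla} shows that, for one fixed window after the change, $D_{s:t}>d\sqrt{n_{s:t}}-c$ with probability at least $1-2e^{-2c^2}$. Their Corollary 2 deduces the false-alarm bound quoted above. It also shows that detection is likely once $4c^2/d^2$ post-change observations have arrived.

\subsection{Connections with previous work}

\paragraph{Inequalities for the empirical distribution function.}
For one window the sharp bound is $2e^{-2c^2}$ \citep{dkw,massart}. \citet{reeve} gave a local form with higher-order terms in the exponent, which we use. \citet{howard} proved a bound for all windows with a common starting point. Its closed form says that, for $C\ge7$, the statistic of the first $n$ observations exceeds $0.85\sqrt{\log\log(en)+C}$ for some $n$ with probability at most $1612e^{-1.25C}$. Some growth in the boundary is unavoidable there, by the law of the iterated logarithm. Summing over starting points thus gives a bound linear in $T$, but only for a boundary that grows with the window.

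\paragraph{Detection rules.}
Following \citet{lorden}, \citet{shekhar} turn any time-uniform bound of this kind into a detector with a guaranteed mean time to false alarm. A broader construction is the e-detector \citep{shin,saha}. These methods control false alarms by changing the rule. Our subject is the KS rule itself, with its constant threshold.

\paragraph{Scan statistics.}
The closest results concern the largest standardized increment of a single random walk. \citet{sv} found its limit law for Gaussian steps, and \citet{kw} for a wide class of light-tailed steps. For symmetric Bernoulli steps, \citet{kw} showed that windows of length of order $c^4$ dominate, and the same mechanism is at work here. The proof of Theorem \ref{thm:limit} follows the local method of these papers and of \citet{pickands}, with the argument of the distribution function as a third coordinate. Those results are asymptotic. We know of no earlier finite-sample inequality over all windows that has the sharp constant.

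\section{False alarms and power}

\subsection{An inequality for all windows}

Our main result is stated for one observation per slot.

\begin{theorem}\label{thm:main}
Let $X_1,\ldots,X_T$ be independent with an arbitrary common distribution function $F$, and let $\hat F_{s:t}$ be the empirical distribution function of $X_s,\ldots,X_t$. For every $T\ge1$ and $c>0$,
\[
P\Bigl(\max_{1\le s\le t\le T}\sqrt{t-s+1}\,\sup_x|\hat F_{s:t}(x)-F(x)|\ge c\Bigr)\le 18\,T\,e^{-2c^2}.
\]
For continuous $F$, the statement is false with any constant smaller than $18$.
\end{theorem}

The constant has the following informal explanation. A window of length $n$ crosses the threshold with probability about $2\exp\{-2c^2-4c^4/(9n)\}$. Crossings come in clusters, and each end of the window is the best one in its cluster with probability about $2c^2/n$. Finally,
\[
\int_0^\infty\Bigl(\frac{2c^2}{n}\Bigr)^2\,2e^{-4c^4/(9n)}\,dn=18 .
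\]
The main step of the proof is a finite-sample version of the factor $2c^2/n$ (Lemma \ref{lem:ladder}). It costs a logarithmic term, but gains a factor $1-c/(2\sqrt n)$ from the discreteness of the counts. After summing over $n$, the gain covers the cost.

\subsection{Properties of the stopping rule}

We return to the model of Section 2.1, with raw or binned data.

\begin{corollary}\label{cor:test}
There is an absolute constant $C_0$ such that the following hold with
\[
\lambda_*=\min\{18\mu,\ C_0(1+c^2)\}\,e^{-2c^2}.
\]
\begin{enumerate}
\item[(a)] With probability at least $1-\lambda_*T$,
\[
\bigl|D_{s:t}-d\sqrt{n_{s:t}}\bigr|<c\qquad\text{for all }\nu<s\le t\le\nu+T .
\]
\item[(b)] For every $L\le\infty$, $P_\infty(\tau_L\le T)\le\lambda_*T$ and $E_\infty\tau_L\ge1/(2\lambda_*)$.
\item[(c)] Let $d>0$. Given any data up to slot $\nu$, the expected delay $(\tau-\nu)^+$ is at most $(c+1)^2/(\mu d^2)+2$. If $N_t\equiv1$, it is at most $c^2/d^2+2/d$.
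\end{enumerate}
\end{corollary}

Part (a) is the simultaneous form of the concentration bound of \citet{padilla}, and part (b) removes $L$ from their bound on the chance of a false alarm. Part (c) is a routine use of Wald's identity. Together with (b), it shows what the sharp calibration buys. For $N_t\equiv1$ and $2c^2=\log(18\gamma)$,
\[
P_\infty(\tau\le T)\le \frac T\gamma,
\qquad\text{expected delay}\le\frac{\log(18\gamma)}{2d^2}+\frac2d ,
\]
for all $T$ and all $d$ at once. No term in $\log\log\gamma$ or $\log\log(1/d)$ appears.

As an example, take $N_t\equiv1$ and no limit on the window, and ask for a false-alarm probability of at most $0.05$ over $T=10^4$ steps. The bound $2TLe^{-2c^2}$ with $L=T$ calls for $c\approx3.32$. The closed form of \citet{howard}, summed over starting points, calls for a boundary that starts near $3.37$ and then grows. Theorem \ref{thm:main} allows $c\approx2.75$, which lowers $c^2$ by about a third.

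\subsection{The exact false-alarm rate}

Let $\Phi$ be the standard normal distribution function, and put
\[
H(x)=\exp\Bigl\{-2\sum_{k\ge1}k^{-1}\Phi\bigl(-\sqrt{kx/2}\bigr)\Bigr\},\qquad h(x)=H(x)/x .
\]
Then $H(x)$ is the probability that a two-sided random walk started at 0, with $N(-x,2x)$ steps in each direction, is negative at all nonzero times. The function $h$ is continuous and bounded, with $h(0+)=1$ and $h(x)\le1/x$. It is the overshoot function of \citet{siegmund}, evaluated at $\sqrt{2x}$. Define
\[
\lambda=4c^2e^{-2c^2}\int_0^\infty h(x)^2\exp\Bigl(-\frac{2c^2x}{9\mu}\Bigr)dx .
\]

\begin{theorem}\label{thm:limit}
Suppose that $F_0$ is continuous, $\mathcal X=\mathbb R$, and there is no change. Let $c\to\infty$, and let $\mu$ and $L\le\infty$ depend on $c$ in any way such that $\mu$ is bounded away from $0$ and $L/(c^2+c^4/\mu)\to\infty$. Then $\lambda\tau_L$ converges in law to a standard exponential variable, and $\lambda E_\infty\tau_L\to1$.
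\end{theorem}

By dominated convergence,
\[
\lambda\sim18\mu e^{-2c^2}\quad\text{if }\mu/c^2\to0,\qquad
\lambda\sim4c^2e^{-2c^2}\int_0^\infty h^2\quad\text{if }\mu/c^2\to\infty .
\]
In every regime $\lambda$ has the same order as $\lambda_*$. So the probability bound in Corollary \ref{cor:test}(b) has the right order for all batch sizes, and the right constant when $\mu=o(c^2)$.

\section{Discussion}

Looking back over all windows costs a bounded factor per observation in the chance of a false alarm, and the best such factor is 18. The window limit $L$ is thus needed only to limit computation.

Two questions remain. First, for $N_t\equiv1$ we prove $E_\infty\tau\ge e^{2c^2}/36$ for all $c$, and $E_\infty\tau\sim e^{2c^2}/18$. We have not proved that $E_\infty\tau\ge e^{2c^2}/18$ for all $c$. Second, for large batches the sharp constant is known only asymptotically, and our argument gives a large value of $C_0$. When $L<9\mu$, as in the radiation example of \citet{padilla}, their bound can still be the better explicit one.

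\appendix
\section{Proofs}

\subsection{Notation and known results}

Throughout, $y=2c^2$. By the quantile transformation, it suffices to prove upper bounds for uniform observations $U_i$ on $[0,1]$. For a window $W$ containing $|W|\ge1$ observations, let $N_W(u)$ be the number of them in $[0,u]$. Call $W$ \emph{high at $u$} if
\[
N_W(u)-|W|u\ge c\sqrt{|W|}.
\]
Let $E^+$ be the event that some window is high at some $u$, and let $E^-$ be the same event for the variables $1-U_i$. The event in Theorem \ref{thm:main} is $E^+\cup E^-$, and $P(E^+)=P(E^-)$. Almost surely, a window with $|W|\le c^2$ is never high.

Let $\kl(p,u)$ be the Kullback--Leibler divergence between Bernoulli laws. For a fixed window with $|W|=n>c^2$ and $\eps=c/\sqrt n$, Corollary 2 and Theorem 1 of \citet{reeve} give
\begin{align}
P(W\text{ is high at some }u)&\le\Pi_n:=\exp\Bigl(-y-\frac{y^2}{9n}-\frac{4y^3}{135n^2}\Bigr),\label{eq:reeve}\\
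P(W\text{ is high at some }u\in I)&\le\exp\Bigl(-n\inf_{u\in I}\kl(u+\eps,u)\Bigr)\label{eq:local}
\end{align}
for closed intervals $I\subset[0,1-\eps]$. We also use the following classical facts.
\begin{itemize}
\item Given $m$ independent uniform points in $(0,1]$ and $\kappa>m$, the probability that $(0,x]$ contains fewer than $\kappa x$ points for every $x\in(0,1]$ is $1-m/\kappa$ \citep{daniels}.
\item Under the uniform measure on a finite distributive lattice, an increasing and a decreasing event are negatively correlated \citep{fkg}. The same holds under a product measure (Harris's inequality).
\item For a random walk $S_k$ with $S_0=0$ and $|z|<1$ \citep[Chapter XII]{feller},
\begin{equation}\label{eq:sa}
1+\sum_{k\ge1} z^kP(S_1>0,\ldots,S_k>0)=\exp\sum_{k\ge1}\frac{z^k}kP(S_k>0).
\end{equation}
\item If the steps have mean $-\theta<0$ and variance $\sigma^2$, then \citep{spitzer,kingman}
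\begin{equation}\label{eq:max}
E\max_{0\le k\le M}S_k=\sum_{k=1}^M\frac{ES_k^+}{k}\le\frac{\sigma^2}{2\theta}.
\end{equation}
\end{itemize}

\subsection{Three lemmas}

For integers $n>c^2$ and $c\sqrt n<j\le n$, put
\begin{gather*}
\eps=\frac c{\sqrt n},\qquad\theta=\frac\eps2,\qquad p=\frac jn,\qquad u=p-\eps,\qquad v=u+\theta,\qquad a=n\theta,\\
b=\binom nju^j(1-u)^{n-j},\qquad w=\frac{\eps}{1-u}.
\end{gather*}
The \emph{score} of a word in the letters 0 and 1 is its number of ones minus $v$ times its length. Let $S_k$ be the score of the first $k$ letters. Under $P_u$ the letters are independent Bernoulli$(u)$, so the steps of $S_k$ have mean $-\theta$. Under $Q$ the word is uniform among those of length $n$ with $j$ ones, so $S_n=a$. Define
\[
\beta=Q(S_1>0,\ldots,S_n>0),\qquad q_m=P_u(S_1\le0,\ldots,S_m\le0),\qquad q=\lim_mq_m>0,
\]
with $q_0=1$. We suppress the dependence of these quantities on $(n,j)$.

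The first lemma extends the last-crossing formula for one window \citep{bt} to all windows.

\begin{lemma}\label{lem:select}
For each $n>c^2$ we have $\sum_jwb\le\Pi_n$. Moreover,
\[
P(E^+)\le\sum_{c^2<n\le T}\ \sum_j wb\,\beta^2\sum_{m=0}^{T-n}q_mq_{T-n-m}.
\]
\end{lemma}

\begin{proof}
Each function $x\mapsto N_W(x)-|W|x$ is right-continuous, has only upward jumps, and vanishes at 1. So on $E^+$ there is a largest level at which some window $W$ is high. At that level no window exceeds its threshold strictly, since it would then be high slightly further to the right. The level is almost surely positive. If $n=|W|$ and $j$ is the count of $W$ at this level, the level is therefore the number $u$ attached to $(n,j)$, and:
\begin{enumerate}
\item[(i)] $N_W(u)=j$;
\item[(ii)] $W$ is not high at any level above $u$;
\item[(iii)] $N_{W'}(u)-|W'|u\le c\sqrt{|W'|}$ for every window $W'$.
\end{enumerate}

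Fix $W$ and $j$. Event (i) has probability $b$. Condition on all the letters $1\{U_i\le u\}$, and suppose that (i) holds. The $n-j$ observations of $W$ above $u$ are uniform on $(u,1]$. Event (ii) says that $(u,x]$ contains fewer than $n(x-u)$ of them for every $x>u$. By Daniels's formula its conditional probability is $1-(n-j)/\{n(1-u)\}=w$. For a fixed $W$, the intersections of (i) and (ii) are disjoint for different $j$, so \eqref{eq:reeve} gives $\sum_jwb\le\Pi_n$.

Event (iii) depends only on the letters. It implies that a window of length $n'$ has score at most
\[
c\sqrt{n'}-\theta n'=a-\theta(\sqrt{n'}-\sqrt n)^2 .
\]
The score of $W$ is $a$. Hence every nonempty prefix and suffix of $W$ has positive score, and every block adjoining $W$ on the left or right has score at most 0. If $m$ observations precede $W$, the conditions outside $W$ have probability $q_mq_{T-n-m}$, independently of those inside.

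Order the words with $j$ ones by pointwise comparison of their paths $(S_k)$. This is a distributive lattice. Positivity of all prefixes is an increasing event, and positivity of all suffixes is a decreasing event. Each has $Q$-probability $\beta$, by reversal, so their intersection has probability at most $\beta^2$. Now sum over $W$ and $j$.
\end{proof}

The next lemma bounds the contribution of one end of the window. It is a version of Wald's information inequality for a walk with a fixed endpoint.

\begin{lemma}\label{lem:ladder}
We have $\displaystyle q\beta\le(1-\theta)\,\frac{\log(1/b)}n$.
\end{lemma}

\begin{proof}
Call $k$ a ladder epoch if $S_k>S_i$ for all $0\le i<k$, and count 0 as one. Let $r_1$ and $r_0$ be the numbers of ladder epochs $k$ with $S_k<a$ that are followed by the letter 1 and by the letter 0, respectively. When $S_n=a$, they are determined by the first $n$ letters. We first show that
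\begin{equation}\label{eq:counts}
E_Qr_1=j\beta,\qquad E_Qr_0=(n-j)\beta .
\end{equation}
Let $A(i,l)$ count the words with $i$ ones and $l$ zeros whose nonempty prefixes all have positive score, with $A(0,0)=1$. By reversal, it also counts those that end at a ladder epoch. Identity \eqref{eq:sa}, applied to every Bernoulli parameter, gives
\[
\sum_{i,l}A(i,l)x^iz^l=\exp\sum_{i>v(i+l)}\frac1{i+l}\binom{i+l}ix^iz^l .
\]
Differentiating in $x$ and comparing coefficients,
\[
jA(j,n-j)=\sum_{i>v(i+l)}A(j-i,n-j-l)\,\frac i{i+l}\binom{i+l}i .
\]
The right side counts words with a marked ladder epoch such that the remainder of the word has positive score and starts with 1. It therefore equals $\binom njE_Qr_1$. The left side is $j\beta\binom nj$. Differentiating in $z$ gives the other half of \eqref{eq:counts}.

Under $P_u$, the stretch from one ladder epoch to the next is the single letter 1 with probability $u$. It is a finite word starting with 0 with probability $1-u-q>0$, and otherwise there is no next epoch. Give these three outcomes the weights $p/u$, $(1-p)/(1-u-q)$ and 0. The running product of the weights is a nonnegative martingale with mean one. Stopping it when the walk first reaches $[a,\infty)$ shows that
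\[
b\,E_Q\Bigl[\Bigl(\frac pu\Bigr)^{r_1}\Bigl(\frac{1-p}{1-u-q}\Bigr)^{r_0}\Bigr]\le1 .
\]
(If $p=1$, then $r_0=0$, and we use $0^0=1$ and $0\log0=0$.) By Jensen's inequality and \eqref{eq:counts},
\[
n\beta J\le\log(1/b),\qquad J=p\log\frac pu+(1-p)\log\frac{1-p}{1-u-q}.
\]

It remains to show that $J\ge qe^r$, where $e^r=1/(1-\theta)$. The inequality $x\log(x/x')\ge x(1+r)-x'e^r$, applied to the second term of $J$, gives
\[
J-qe^r\ge p\log\frac pu-\eps e^r-(1-p)(e^r-1-r).
\]
Since $r\ge\theta$ and $\theta\le1/2$, we have $e^r-1-r\le\theta^2/(1-\theta)\le\eps^2/2$. Also, using $1/k\ge2^{1-k}$,
\[
p\log\frac pu=\sum_{k\ge1}\frac{\eps^k}{kp^{k-1}}\ge\sum_{k\ge1}\frac{\eps^k}k+\frac{\eps^2}2\Bigl(\frac1p-1\Bigr)\ge\eps e^r+\frac{\eps^2}2(1-p).
\]
Hence $J\ge qe^r$.
\end{proof}

The last lemma accounts for windows near the ends of the sample.

\begin{lemma}\label{lem:edge}
For every $M\ge0$, $\ \sum_{m=0}^Mq_mq_{M-m}\le q^2(M+\theta^{-2})$.
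\end{lemma}

\begin{proof}
The sequence $q_m$ is nonincreasing. By Chebyshev's sum inequality, the left side is at most $\Sigma^2/(M+1)$, where $\Sigma=q_0+\cdots+q_M$.

By reversal, $q_m=P_u(S_m=\min_{0\le k\le m}S_k)$. The times at which the walk equals its running minimum form a renewal process, with mean spacing $1/q$, and $\Sigma$ is their expected number in $[0,M]$. The drop of the walk between consecutive renewals lies in $[0,v]$, and has mean $\theta/q$ by Wald's identity. Apply Wald's identity again, to the drops up to the first renewal after time $M$:
\[
\frac{\theta\Sigma}q\le v-E\min_{0\le k\le M}S_k=\theta(M+1)+X,\qquad X:=u+E\max_{0\le k\le M}S_k .
\]
The equality uses reversal and $v=u+\theta$. It is now enough to prove that
\begin{equation}\label{eq:bracket}
\theta^2+2\theta X+X^2/(M+1)\le1 .
\end{equation}
For $M=0$ the left side is $v^2$. Let $M\ge1$ and $\sigma^2=u(1-u)$. By \eqref{eq:max}, $2\theta X\le2\theta u+\sigma^2$. Since $ES_k^+\le\sigma\sqrt k/2$ and $\sigma/2\ge\sigma^2$, \eqref{eq:max} also gives
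\[
X\le u+\sigma(\sqrt M-\tfrac12)\le u^2+\sigma\sqrt M .
\]
Thus $X^2/(M+1)\le u^4+\sigma^2$ by Cauchy--Schwarz. As $2\theta\le1-u$, the left side of \eqref{eq:bracket} is at most
\[
\tfrac14(1-u)^2+3u(1-u)+u^4=1-(1-u)\bigl(\tfrac34-\tfrac74u+u^2+u^3\bigr).
\]
The last factor is positive, because $u^2\ge u-\frac14$ and $u^3\ge\frac34u-\frac14$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume that $T<e^y/18$, since otherwise the bound is at least 1.

\paragraph{Step 1: small thresholds.}
Let $y\le6$, so that $T\le22$. By \eqref{eq:reeve},
\[
P(E^+\cup E^-)\le2e^{-y}\sum_{c^2<n\le T}(T-n+1)e^{-y^2/(9n)} .
\]
If $T\le17$, this is at most $T(T+1)e^{-y}\le18Te^{-y}$. If $18\le T\le22$, then $y>5.7$. Hence $n\ge3$ and $e^{-y^2/(9n)}<0.85$ in the sum, which gives the bound $0.85(T-1)(T-2)e^{-y}\le17Te^{-y}$.

From now on $y>6$, so only lengths $n\ge4$ occur. We may assume $T>c^2$, and we show that $P(E^+)\le9Te^{-y}$.

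\paragraph{Step 2: summing over the level.}
On the cone $0<\Pi\le e^{-2}V$, define
\[
G(V,\Pi)=\Pi\log^2(V/\Pi).
\]
The function $x\log^2x$ is increasing and concave on $(0,e^{-2}]$. So $G$ is increasing in both arguments, concave and homogeneous of degree one, and therefore superadditive. Write $\eps_n=c/\sqrt n$ and $\rho_n=1-\eps_n/2$. We have $b\le e^{-y}$ by Hoeffding's inequality, and
\[
\sum_jw=\sum_{0\le m<n-n\eps_n}\frac{n\eps_n}{n\eps_n+m}\le V_n:=1+n\eps_n\log(1/\eps_n).
\]
By Lemma \ref{lem:ladder} and the first part of Lemma \ref{lem:select},
\[
\sum_jwb(q\beta)^2\le\frac{\rho_n^2}{n^2}\sum_jG(w,wb)\le\frac{R_n}{n^2},\qquad R_n:=\rho_n^2G(V_n,\Pi_n).
\]
Since $\theta^{-2}=8n/y$, Lemmas \ref{lem:select} and \ref{lem:edge} yield
\begin{equation}\label{eq:sum}
P(E^+)\le\sum_{c^2<n\le T}\Bigl(T-n+\frac{8n}y\Bigr)\frac{R_n}{n^2}\le T\sum_{n>c^2}\frac{R_n}{n^2}.
\end{equation}
The second inequality is immediate if $y\ge8$. For $6<y<8$, note that $R_n$ increases with $n$, because $\rho_n$, $V_n$ and $\Pi_n$ do. Also $\log(T/3)<y-\log54<y-3.98$. The terms with $n\le T$ in the middle of \eqref{eq:sum} exceed those on the right by a total of at most
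\[
\Bigl(\frac8y-1\Bigr)R_T\sum_{n=4}^T\frac1n\le\Bigl(\frac8y-1\Bigr)(y-3.98)R_T\le\bigl(11.98-2\sqrt{31.84}\bigr)R_T<0.7R_T .
\]
The terms with $n>T$ on the right add up to at least $R_T\,T/(T+1)\ge0.8R_T$. This proves \eqref{eq:sum}.

Using superadditivity once more,
\begin{equation}\label{eq:VP}
P(E^+)\le T\,G(\mathcal V,\mathcal P),\qquad
\mathcal V=\sum_{n>c^2}\frac{\rho_n^2V_n}{n^2},\qquad\mathcal P=\sum_{n>c^2}\frac{\rho_n^2\Pi_n}{n^2}.
\end{equation}

\paragraph{Step 3: the sum $\mathcal V$.}
From $(1+x)^{-1/2}\le1-x/2+3x^2/8$ we get
\[
\eps_n/n\le2(\eps_n-\eps_{n+1})+3\eps_n/(4n^2).
\]
The function $(1-\eps/2)^2\log(1/\eps)$ decreases on $(0,1)$, and $\eps\log(1/\eps)\le1/e$. Hence
\[
\mathcal V\le2\int_0^1\Bigl(1-\frac\eps2\Bigr)^2\log\frac1\eps\,d\eps+\Bigl(1+\frac3{4e}\Bigr)\sum_{n>c^2}\frac{\rho_n^2}{n^2}.
\]
The first term is $14/9$. For $n\le8$ we have $\eps_n\ge\sqrt{3/8}$ and so $\rho_n^2\le1/2$. Since $\sum_{n\ge k}n^{-2}\le1/(k-\frac12)$, the last sum is at most $\frac12\sum_{n\ge4}n^{-2}+\frac12\sum_{n\ge9}n^{-2}\le\frac17+\frac1{17}$. Therefore
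\[
\mathcal V\le1.82 .
\]

\paragraph{Step 4: the sum $\mathcal P$.}
Let $\psi(x)=(1-c\sqrt x/2)_+^2\,e^{-y^2x/9}$. This is convex, being a product of nonnegative decreasing convex functions. As $4y^3/135\ge1$, the last term in the exponent of $\Pi_n$ contributes a factor of at most $e^{-1/n^2}\le n^2/(n^2+1)$. Thus
\[
\mathcal P\le e^{-y}\sum_{n>c^2}\frac{\psi(1/n)}{n^2+1}.
\]
The intervals with centres $1/n$ and lengths $1/(n^2+1)$ are disjoint. Indeed, with $k=n(n+1)$, the half-lengths of two neighbours add up to $(2k+3)/\{2(k^2+2k+2)\}<1/k$. By convexity, and with $t=y^{-1/2}$,
\[
\mathcal P\le e^{-y}\int_0^\infty\psi\le\frac{9e^{-y}}{y^2}\Bigl(1-\sqrt{\frac{9\pi}8}\,t+\frac98t^2\Bigr).
\]
Now $\sqrt{9\pi/8}>15/8$, and
\[
\bigl(1-\tfrac{15}8t+\tfrac98t^2\bigr)\bigl(1+\tfrac{15}{16}t+\tfrac34t^2\bigr)^2
=1-\tfrac3{256}t^2-\tfrac{1935}{2048}t^3+\tfrac{1233}{2048}t^4+\tfrac{135}{256}t^5+\tfrac{81}{128}t^6,
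\]
which is at most 1 for $0\le t\le1/2$. Therefore
\[
\mathcal P\le\frac{9e^{-y}}{Y^2},\qquad Y:=y+\tfrac{15}{16}\sqrt y+\tfrac34 .
\]

\paragraph{Step 5: conclusion.}
By \eqref{eq:VP} and the monotonicity of $G$,
\[
P(E^+)\le9Te^{-y}\Bigl(\frac{y+\log(1.82/9)+2\log Y}{Y}\Bigr)^2 .
\]
Put $z=\sqrt y>2.4$, so that $Y\le(z+0.56)^2$. The tangent to the logarithm at $64/15$ gives
\[
2\log Y\le4\log\tfrac{64}{15}-4+\tfrac{15}{16}(z+0.56)\le\tfrac{15}{16}z+2.329 .
\]
Since $\log(1.82/9)<-1.598$ and $2.329-1.598<3/4$, the ratio above is less than 1. This proves the inequality.

For sharpness we use Theorem \ref{thm:limit}, whose proof needs only the inequality just shown. If a constant $\kappa$ were admissible, then taking $N_t\equiv1$, $T=\lfloor xe^y/18\rfloor$ and $c\to\infty$ would give $1-e^{-x}\le\kappa x/18$ for every $x>0$. Hence $\kappa\ge18$. \qed

\subsection{Proof of Corollary \ref{cor:test}}

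From here on, windows consist of whole slots, and $|W|$ still counts observations. We need a bound for long windows that does not depend on $\mu$. It comes from the usual combination of a covering with a L\'evy-type maximal inequality.

\begin{lemma}\label{lem:long}
Suppose there is no change, $y\ge4$ and $K\ge y$. The probability that $D_{s:t}\ge c$ for some window in $[1,T]$ with at least $K$ slots is at most $CTy^2e^{-y}/K$, for an absolute constant $C$.
\end{lemma}

\begin{proof}
By symmetry and a dyadic sum, it suffices to treat high windows with between $K$ and $2K$ slots, where $K\le T$. Cut time into cells of $\lceil K/y\rceil$ slots, and group the windows by the cells of their first and last slots. There are $O(Ty^2/K)$ groups. The windows of one group lie between a smallest window $W_0$ and a largest window $W_1$ with those end cells. At most a fraction $2/y$ of the slots of $W_1$ lie outside $W_0$.

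Condition on the counts, and put $n_i=|W_i|$ and $\zeta(W)=\max_u\{N_W(u)-|W|u\}$. If some window of the group is high, then $n_1\ge c^2$ and $\zeta(W)\ge c\sqrt{n_0}$ for some $W$ between $W_0$ and $W_1$. Consider the first right end at which the latter happens, and a corresponding left end and level. The later observations of $W_1$ are independent of this choice, and a binomial variable is at least its mean minus 1 with probability at least $1/2$. So we may move the right end to that of $W_1$, at the cost of 1 in $\zeta$ and a factor 2 in probability. Do the same for the left end. By the DKW inequality, the conditional probability for the group is at most
\[
4P\{\zeta(W_1)\ge c\sqrt{n_0}-2\}\le4e^{8}e^{-y}\exp\{y(n_1-n_0)/n_1\}.
\]
For fixed counts, the last factor is at most $e^2$. For Poisson counts, $n_1-n_0$ is binomial given $n_1$, with success probability at most $2/y$. Since $y/n_1\le2$, the conditional mean of the last factor is at most $\exp\{2n_1(e^{y/n_1}-1)/y\}\le e^8$.
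\end{proof}

Given the counts, Theorem \ref{thm:main} applies to the $n_{1:T}$ observations in order of arrival. Taking expectations, $P_\infty(\tau\le T)\le18\mu Te^{-y}$. For $y\ge4$, use the DKW inequality on windows with fewer than $y$ slots and Lemma \ref{lem:long} on the others. This gives $P_\infty(\tau\le T)\le(2+C)yTe^{-y}$. For $y<4$ the bound with $C_0$ is trivial if $C_0\ge e^4$. Finally $E_\infty\tau\ge\sum_{T\ge0}(1-\lambda_*T)_+\ge1/(2\lambda_*)$, which proves (b).

Part (a) follows by applying the same bound to $F_1$, because
\[
\bigl|D_{s:t}-d\sqrt{n_{s:t}}\bigr|\le\sqrt{n_{s:t}}\,\sup_x|\hat F_{s:t}(x)-F_1(x)| .
\]

For (c), choose a half-line $A$ that attains $d$, oriented so that $F_1(A)-F_0(A)=d$. Let $\xi_t$ be the sum of $1\{X\in A\}-F_0(A)$ over the observations $X$ in slot $\nu+t$. It has mean $\mu d$ and variance at most $\mu$. The delay is at most the first $t$ with $\xi_1+\cdots+\xi_t>c\sqrt{n_{\nu+1:\nu+t}}$, and this time is independent of the data up to slot $\nu$. Truncate it at an arbitrary integer, call the result $\sigma$, and put $m=E\sigma$. By Wald's identity and Jensen's inequality,
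\[
\mu dm\le c\sqrt{\mu m}+E\xi_\sigma,\qquad
E\xi_\sigma\le\mu d+\Bigl\{E\sum_{t\le\sigma}(\xi_t-\mu d)^2\Bigr\}^{1/2}\le\mu d+\sqrt{\mu m}.
\]
Hence $m-2\le(m-1)^2/m\le(c+1)^2/(\mu d^2)$. If $N_t\equiv1$, then $\xi_\sigma\le1$, so $dm\le c\sqrt m+1$ and $m\le c^2/d^2+2/d$. Now remove the truncation. \qed

\subsection{Proof of Theorem \ref{thm:limit}}

Passing to subsequences, assume that $\mu/y\to\kappa\in[0,\infty]$. Put $\ell=y+y^2/\mu$. Both $\lambda$ and $\lambda_*$ have order $y^2e^{-y}/\ell$. Let $B=\lceil y^2\ell\rceil$, which grows polynomially in $y$. The main claim is that
\begin{equation}\label{eq:block}
P(\tau\le B)\sim\lambda B .
\end{equation}
Let $E^\pm$ now refer to windows in $[1,B]$. Given the counts, these events are monotone in opposite directions and have equal probabilities, at most $B^2e^{-y}$. By Harris's inequality, $P(\tau\le B)\sim2P(E^+)$.

\paragraph{Step 1: a grid.}
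Fix $\eta\in(0,1)$ and $M>1$. Cut time into cells of $g$ slots, where $g=1$ if $\kappa>0$ and $g=\lfloor\eta y/\mu\rfloor$ if $\kappa=0$. The mean count $m=g\mu$ of a cell is at least a constant times $y$. Call the counts \emph{regular} if every cell in $[1,B]$ has a count within $my^{-1/4}$ of $m$. This has probability tending to 1, and we condition on regular counts.

A \emph{grid point} is a pair $(W,u)$, where $W$ is a union of $k\in[y/M,My]$ consecutive cells in $[1,B]$, $u\in(\eta/y)\mathbb Z$ and $|u-\frac12|\le y^{-1/3}$. Write $n=|W|\sim km$ and $\eps=c/\sqrt n=O(y^{-1/2})$, and set
\[
Z(W,u)=4c\Bigl\{\frac{N_W(u)-nu}{\sqrt n}-c\Bigr\}.
\]
The estimates below are uniform over grid points, for fixed $\eta$ and $M$. Expanding $\kl(u+\eps,u)=\int_0^\eps(\eps-r)/\{(u+r)(1-u-r)\}\,dr$ gives
\[
n\kl(u+\eps,u)=y+4y\bigl(u+\tfrac\eps3-\tfrac12\bigr)^2+\frac{y^2}{9n}+o(1).
\]
The values of $Z$ are spaced $4\eps$ apart. By Stirling's formula, a value $z\in[0,M]$ has probability asymptotic to $2(2\pi n)^{-1/2}\exp\{-n\kl(u+\eps,u)-z\}$. Summing over $z$ and over the grid levels $u$,
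\begin{equation}\label{eq:mass}
\sum_uP\{0\le Z(W,u)\le M\}\sim\frac{1-e^{-M}}{4\eta}\,e^{-y-y^2/(9n)} .
\end{equation}

\paragraph{Step 2: the neighbours of a high point.}
Condition on a value of $N_W(u)$ with $0\le Z(W,u)\le M$. Then $\hat\eps:=N_W(u)/n-u\sim\eps$. The observations in $W$ are a given number of uniforms on $[0,u]$ and on $(u,1]$, in random order. Those outside $W$ are unaffected.

Move the two ends of $W$ by $i_1$ and $i_2$ cells, and the level by $i_3$ grid steps. Adding a cell changes $Z$ by a variable with mean asymptotic to $-2\eps^2m\sim-y/k$ and variance asymptotic to $4\eps^2m\sim2y/k$. The same is true of removing a cell, whose centred count has mean about $m\hat\eps$. One step in the level, in either direction, contributes mean $-4\eta+o(1)$ and variance $8\eta+o(1)$. For bounded $(i_1,i_2,i_3)$, the counts involved are binomial or hypergeometric, have diverging variances, and concern a vanishing fraction of $W$. They are thus jointly asymptotically normal and uncorrelated. The interaction of a cell with a level step has second moment $O(\eps^2m/y)=o(1)$. Consequently:
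\begin{quote}
$(*)$\quad For bounded $(i_1,i_2,i_3)$, the changes in $Z$ are asymptotically distributed as the sum of three independent two-sided walks with $N(-x,2x)$ steps, where $x=y/k$, $y/k$ and $4\eta$.
\end{quote}
This argument does not need $u$ to be a multiple of $\eta/y$.

Now take any other grid point $(W',u')$, with $n'=|W'|$, and put $\Delta=|W\triangle W'|+n|u-u'|$. The event $Z(W',u')\ge Z(W,u)$ says that $N_{W'}(u')-n'u'\ge\hat\eps\sqrt{nn'}$. The conditional mean of the left side is at most $\hat\eps\,|W\cap W'|\,(1-|u-u'|)$. As $n'/n$ is bounded above and below, the event requires a deviation of at least $c_1\eps\Delta$ from this mean. Here the constants $c_i>0$ depend only on $\eta$ and $M$. Write
\[
N_{W'}(u')-N_W(u)=\{N_W(u')-N_W(u)\}+N_{W'\setminus W}(u')-N_{W\setminus W'}(u').
\]
Up to sign, each of the three terms has a moment generating function bounded by that of a binomial variable with the same mean, and this mean is at most $2\Delta$. For the last term, use the comparison of sampling with and without replacement \citep[Theorem 4]{hoeffding}. Bernstein's inequality then bounds the conditional probability of the event by $3\exp(-c_2\eps^2\Delta)$.

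For overlapping windows, $\eps^2\Delta\ge c_3(|i_1|+|i_2|+|i_3|)$. For disjoint windows, $\eps^2\Delta\ge c^2$, and there are only polynomially many grid points. So the points more than $R$ steps away have total conditional probability tending to 0 as $y\to\infty$ and then $R\to\infty$. Together with $(*)$, this shows that $(W,u)$ is the strict maximizer of $Z$ over the grid with conditional probability at least $H(y/k)^2H(4\eta)-o(1)$.

\paragraph{Step 3: the lower bound in \eqref{eq:block}.}
There is at most one strict maximizer, and there are $(1+o(1))B/g$ windows for each $k$. Using \eqref{eq:mass}, and passing from a sum over $k$ to an integral over $x=y/k$,
\[
P(E^+)\ge(1-o(1))\,(1-e^{-M})\,h(4\eta)\,e^{-y}\,\frac{By}g\int_{1/M}^Mh(x)^2e^{-xy/(9m)}\,dx .
\]
Let $M\to\infty$ and then $\eta\to0$. If $\kappa>0$, then $g=1$ and $m=\mu$, and we obtain $P(E^+)\ge(1-o(1))\lambda B/2$. If $\kappa=0$, then $y/g\sim\mu/\eta$ and $y/m\to1/\eta$. The same conclusion follows from $\eta^{-1}\int_0^\infty h(x)^2e^{-x/(9\eta)}dx\to9$.

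\paragraph{Step 4: the upper bound in \eqref{eq:block}.}
For $\kappa=0$ this is Corollary \ref{cor:test}(b). Let $\kappa>0$, so that $\lambda$ has order $ye^{-y}$. By the DKW inequality and Lemma \ref{lem:long}, windows with fewer than $y/M$ or more than $My$ slots contribute $O(\lambda B/M)$ to $P(E^+)$. For the remaining windows, a union bound shows that irregular counts contribute $o(\lambda B)$. So do the windows within $y$ slots of either end of $[1,B]$.

If $E^+$ occurs in any other way, select $W$ and $j$ as in the proof of Lemma \ref{lem:select}, among windows of whole slots. Given the counts, conditions (i)--(iii) have probability $wb$ times the conditional probability of (iii) given (i). Condition (iii) says that $Z(W',u)\le0=Z(W,u)$ for all $W'$. If $|u-\frac12|\le y^{-1/3}$, then by $(*)$ this conditional probability is at most $H(y/k)^2+o(1)$. For the other values of $u$ we have $\kl(u+\eps,u)\ge2\eps^2(1+y^{-2/3})$ when $y$ is large. By \eqref{eq:local}, their terms $wb$ add up to at most $2\exp(-y-y^{1/3})$. Since $\sum_jwb\le\Pi_n$,
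\[
P(E^+)\le Be^{-y}\sum_{y/M\le k\le My}H(y/k)^2e^{-y^2/(9k\mu)}+o(\lambda B)+O(\lambda B/M).
\]
Letting $M\to\infty$ gives $P(E^+)\le(1+o(1))\lambda B/2$, and \eqref{eq:block} follows.

\paragraph{Step 5: the exponential limit.}
Fix $x>0$, put $T=\lfloor x/\lambda\rfloor$ and $K=\lceil y\ell\rceil$, and cut time into blocks of $B$ slots. The blocks are independent. By \eqref{eq:block}, the probability that no window in $[1,T]$ lying within one block reaches the threshold tends to $e^{-x}$.

Any other window either has at least $K$ slots or lies within $K$ slots of a block boundary. By Lemma \ref{lem:long}, the first kind contributes $O(\ell/K)=o(1)$. By Corollary \ref{cor:test}(b), the second kind contributes at most $(T/B+1)\,2K\lambda_*=o(1)$. Hence $P(\tau>T)\to e^{-x}$. Lemma \ref{lem:long} also gives $P(\tau\le T<\tau_L)=O(\ell/L)=o(1)$, so $\tau_L$ has the same limit.

Finally, $P(\tau_L>kT)\le P(\tau_L>T)^k$ for all $k\ge1$, by independence. Thus $\lambda\tau_L$ is uniformly integrable for large $c$, and its mean converges to 1. \qed

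\end{document}
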